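\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\frag}{frag}
\DeclareMathOperator{\ofrag}{ofrag}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Good}{Good}

\begin{document}

\title[The fragment of an unlabelled bridge-addable graph]
{The fragment of a random unlabelled graph from a bridge-addable class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of graphs is \emph{bridge-addable} if it is closed under adding an edge
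between two components, and \emph{decomposable} if a graph belongs to it exactly
when all of its components do. The \emph{fragment} of a graph is what remains when a
largest component is removed. McDiarmid conjectured that, for a uniformly random
unlabelled $n$-vertex graph from a class with both properties, the expected number
of vertices in the fragment is bounded, and is asymptotically at most an absolute
constant. We disprove both conjectures. For any $\omega(n)\to\infty$ the expectation
can be at least $n/\omega(n)$ infinitely often, even in a class which contains all
forests and has almost the same growth rate as they do. We also prove that an
absolute bound does hold, for every bridge-addable class and every $n$, once the
vertices of each component are counted up to automorphism.
\end{abstract}

\maketitle

\section{Introduction}

A class $\cA$ of graphs is \emph{bridge-addable} if joining two different components
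of a member of $\cA$ by an edge always produces another member. McDiarmid, Steger and
Welsh~\cite{msw05} isolated this property in their work on random planar graphs.
They showed that it forces a uniformly random labelled $n$-vertex member of the class
to be connected with probability at least $e^{-1}$, and they later
conjectured~\cite{msw06} that the right asymptotic constant is $e^{-1/2}$, the value
for forests. After progress by Balister, Bollob\'as and Gerke~\cite{bbg}, this was
proved for classes that are also closed under deleting bridges by Addario-Berry,
McDiarmid and Reed~\cite{amr} and by Kang and Panagiotou~\cite{kp}, and in general by
Chapuy and Perarnau~\cite{cp}.

Forests, planar graphs, graphs of bounded tree-width and triangle-free graphs all
form bridge-addable classes. Each of these classes is also \emph{decomposable}: a
graph lies in the class if and only if each of its components does.

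When such a random graph is disconnected, little of it lies outside the largest
component. The \emph{fragment} of a graph $G$ is obtained by removing one component
with the greatest number of vertices, and $\frag(G)$ is the number of vertices in the
fragment. For a uniformly random labelled graph from any bridge-addable class,
McDiarmid~\cite{mcd12} proved that the expected value of $\frag$ is less than $2$.

This paper concerns unlabelled graphs. From now on all classes are closed under
isomorphism, $\cA_n$ is the set of isomorphism types of $n$-vertex graphs in $\cA$,
and $\bG_n$ is a uniformly random element of $\cA_n$ (when this set is non-empty).
McDiarmid~\cite{mcd20} proved that in a bridge-addable class $\bG_n$ is connected
with probability at least $1/(2n)$, and he made four conjectures. The first two are
about the probability of being connected. The other two are about the fragment, and
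they read as follows.

\medskip
\noindent\textbf{Conjecture 3 of \cite{mcd20}.}
\emph{For each decomposable bridge-addable class $\cA$ there is a constant $c_{\cA}$
such that $\E\frag(\bG_n)\le c_{\cA}$ for all $n$.}

\smallskip
\noindent\textbf{Conjecture 4 of \cite{mcd20}.}
\emph{There is a constant $c$ such that $\limsup_n\E\frag(\bG_n)\le c$ for each
decomposable bridge-addable class.}
\medskip

He also explained why no bound can be uniform in both $\cA$ and $n$. Consider the
graphs that are built by adding bridges to disjoint cycles of length at least $k$.
There are just two of these on $n=2k$ vertices in which the cycles are not a single
$2k$-cycle, and one of the two has half of its vertices in the fragment. In this
example the class changes with $n$, so it contradicts neither conjecture. We know of
no other work on them.

We can now state our results. A class is \emph{bridge-alterable} if it is
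bridge-addable and closed under deleting bridges. Write $\alpha=2.955\ldots$ for
Otter's constant~\cite{otter}, the exponential growth rate of the number of
unlabelled trees, rooted or not. Our first theorem refutes both conjectures.

\begin{theorem}\label{thm:neg}
Let $\eps>0$, and let $\omega(n)$ be any positive function tending to infinity. There
is a decomposable, bridge-alterable class $\cA$, containing all forests, such that
$|\cA_n|\le(\alpha+\eps)^n$ for all large $n$ and
\[
\E\frag(\bG_n)\ge \frac{n}{\omega(n)}\qquad\text{for infinitely many } n.
\]
\end{theorem}

The large fragments in this class are highly symmetric. Our second theorem shows
that symmetry is the only possible obstruction. Let $\orb(F)$ be the number of orbits
of the automorphism group $\Aut F$ on the vertices of $F$, and put
\[
\ofrag(G)=\sum_F \orb(F),
\]
where $F$ runs over the components of the fragment of $G$, with multiplicity. If $G$
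has several largest components, any rule may be used to decide which one is removed.

\begin{theorem}\label{thm:pos}
For every bridge-addable class $\cA$ and every $n$ with $\cA_n\ne\emptyset$,
\[
\E\ofrag(\bG_n)\le 225.
\]
\end{theorem}

In particular, the conjectured bound holds in any decomposable bridge-addable class
whose connected members have linearly many orbits on average.

\begin{cor}\label{cor}
Let $\cA$ be decomposable and bridge-addable, and let $\delta>0$. Suppose that for
each $k\le n/2$ the connected graphs in $\cA_k$, if there are any, have on average at
least $\delta k$ orbits. Then $\E\frag(\bG_n)\le 225/\delta$.
\end{cor}

We take our method from Addario-Berry, McDiarmid and Reed~\cite{amr}. They contract
the bridgeless parts of a graph to obtain a weighted forest. They then compare graphs
having $k+1$ components with graphs having $k$ components by means of a flow along
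bridge additions, and the amount that a graph receives is a sum over its pendant
subtrees. For labelled graphs the weight of a subtree is its number of vertices. For
unlabelled graphs one would like to use its number of orbits, but this is not
additive, since one new edge can split or merge orbits throughout the graph. We use
instead the number of vertices fixed by a random automorphism. This weight is
additive, and its mean is the number of orbits. (Pairing a graph with an automorphism
is a standard device in unlabelled sampling; see~\cite{dw,bfkv}.) The class in
Theorem~\ref{thm:neg} is built from the same decomposition into bridgeless parts, and
it develops McDiarmid's example above.

In the next section we reduce Theorem~\ref{thm:pos} to the existence of a flow on
connected graphs (Claim~\ref{cla}), and state a version of that claim for rooted
graphs (Lemma~\ref{lem:rooted}). Section~\ref{sec:claim} derives the claim from the
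lemma, and Section~\ref{sec:lemma} proves the lemma. Section~\ref{sec:neg}, which
uses only the terminology of the earlier sections, proves Theorem~\ref{thm:neg}. We
end with some remarks and a conjecture.

\section{A reduction to rooted graphs}\label{sec:red}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A
\emph{rooted} graph has one distinguished vertex, which isomorphisms and
automorphisms must respect. The \emph{pieces} of $G$ are the components that remain
when all bridges are deleted. Each piece is connected and bridgeless, and may be a
single vertex. If $G$ is connected then contracting its pieces gives a tree.

The \emph{sides} of a bridge $e$ in a connected graph $G$ are the two components of
$G-e$. Looking at the tree of pieces, we see that
\begin{equation}\label{eq:sides}
\text{any two sides in $G$ are nested, or are disjoint, or together cover $V(G)$.}
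\end{equation}

\begin{dfn}
A \emph{link} of two connected graphs $H$ and $F$ is a graph obtained from their
disjoint union by adding one edge between $H$ and $F$. If $H$ is rooted, the link has
the same root.
\end{dfn}

We shall deduce Theorem~\ref{thm:pos} from the following statement, which does not
mention the class $\cA$.

\begin{cla}\label{cla}
There are numbers $g(H,F;J)\ge0$, indexed by unlabelled connected graphs $H,F,J$ with
$|F|\le|H|$, such that
\begin{enumerate}
\item[(i)] $g(H,F;J)=0$ unless $J$ is a link of $H$ and $F$;
\item[(ii)] $\sum_J g(H,F;J)=\orb(F)$ for all $H$ and $F$;
\item[(iii)] $\sum_{H,F} g(H,F;J)\le112$ for all $J$.
\end{enumerate}
\end{cla}

\begin{proof}[Proof of Theorem~\ref{thm:pos} assuming Claim~\ref{cla}]
Let $o_1(G)$ be the sum of $\orb(F)$ over the distinct isomorphism types $F$ of
components of the fragment of $G$. We first bound $o_1$, and then deal with repeated
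components.

Let $G\in\cA_n$, and let $H$ be the largest component that is removed to form the
fragment. For each type $F$ in the fragment and each link $J$ of $H$ and $F$, send an
amount $g(H,F;J)$ from $G$ to the graph $G'$ in which $H$ and one copy of $F$ are
replaced by $J$. Since $\cA$ is bridge-addable, $G'\in\cA_n$. By (ii), the total sent
by $G$ is $o_1(G)$. Now $J$ is the unique largest component of $G'$, and $G$ is
determined by $G'$, $H$ and $F$. By (iii), therefore, $G'$ receives at most $112$.
Hence
\begin{equation}\label{eq:o1}
\sum_{G\in\cA_n}o_1(G)\le112\,|\cA_n|.
\end{equation}

The difference $\ofrag(G)-o_1(G)$ counts the triples $(F,u,\ell)$ in which $(F,u)$ is
a type of rooted connected graph, $\ell\ge2$, and the fragment of $G$ has at least
$\ell$ components isomorphic to $F$. Given such a triple, take $\ell$ of these
components, and join the copy of $u$ in one of them to the copy of $u$ in each of the
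others. (A similar star of bridges is used in~\cite{mcd20}.) This creates a component
$F^*$ of a graph $G^*\in\cA_n$.

The type of $F^*$ determines the triple. Indeed, each old bridge of $F^*$ has one
side with fewer than $|F|$ vertices and one with more than $|F^*|/2$. Thus a largest
side with at most $|F^*|/2$ vertices, rooted at the end of its bridge, is a copy of
$(F,u)$, and then $\ell=|F^*|/|F|$. So $G$ and the triple can be recovered from $G^*$
and the type of one of its components. As $G^*$ has at most $1+o_1(G^*)$ types of
component, \eqref{eq:o1} gives
\[
\sum_{G\in\cA_n}\bigl(\ofrag(G)-o_1(G)\bigr)
\le\sum_{G^*\in\cA_n}\bigl(1+o_1(G^*)\bigr)\le113\,|\cA_n|.
\]
Adding this to~\eqref{eq:o1} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Break ties between largest components uniformly at random. Theorem~\ref{thm:pos}
holds for every deterministic rule, so it holds for this random one. Let $m_k$ be the
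expected number of $k$-vertex components in the fragment of $\bG_n$; note that
$m_k=0$ for $k>n/2$. Since $\cA$ is decomposable, any permutation of the connected
graphs in $\cA_k$ induces a permutation of $\cA_n$ which preserves component sizes.
All connected graphs in $\cA_k$ thus have the same expected multiplicity in the
fragment. It follows that
$225\ge\E\ofrag(\bG_n)\ge\sum_k \delta k\,m_k=\delta\,\E\frag(\bG_n)$.
\end{proof}

It remains to prove Claim~\ref{cla}. We want to attach $F$ at a vertex of $H$ that is
fixed by a random automorphism, but there may be no such vertex. This difficulty
disappears when $H$ has a root, and our main lemma treats that case. It makes no
assumption on the sizes of the two graphs.

\begin{lemma}\label{lem:rooted}
There are numbers $f(W,F;W')\ge0$, indexed by unlabelled rooted connected graphs
$W,W'$ and unlabelled connected graphs $F$, such that
\begin{enumerate}
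\item[(i)] $f(W,F;W')=0$ unless $W'$ is a link of $W$ and $F$;
\item[(ii)] $\sum_{W'} f(W,F;W')=\orb(F)$ for all $W$ and $F$;
\item[(iii)] $\sum_{W,F} f(W,F;W')\le14$ for all $W'$.
\end{enumerate}
\end{lemma}

\section{Proof of Claim~\ref{cla} assuming Lemma~\ref{lem:rooted}}\label{sec:claim}

We shall find a rooted part of $H$ which can still be recognised, up to eight
possibilities, after $F$ has been attached anywhere within it.

A \emph{split} of a connected graph is an ordered pair $(K,W)$ of connected subgraphs
which have exactly one common vertex $v$ and which together contain every vertex and
edge. We regard both as rooted at $v$. Conversely, for rooted graphs $K$ and $W$, let
$K\circ W$ be the unrooted graph formed by identifying their roots.

Fix $n$. In any connected graph, call a side \emph{heavy} if it has at least $n/4$
vertices, and \emph{light} otherwise. A bridge is \emph{balanced} if both of its
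sides are heavy. An \emph{end} is a side of a balanced bridge which contains no
smaller heavy side. If $X$ is a piece, the \emph{branches} at $X$ are the sides, not
containing $X$, of the bridges incident with $X$. We call $X$ \emph{central} if all
branches at $X$ are light.

We use two kinds of split.
\begin{itemize}
\item Let $Z$ be an end, with bridge $e$. The \emph{split at $Z$} is the pair $(K,W)$
in which $K$ consists of $Z$ together with $e$ and its other endpoint, and $W$ is the
other side of $e$.
\item Let $X$ be a piece. For $u\in V(X)$, let $W_u$ consist of $u$ together with the
branches attached at $u$ and their bridges. If $v$ maximises $|W_v|$, then the split
$(K,W_v)$ with common vertex $v$ is a \emph{split at $X$}.
\end{itemize}

For a connected graph $J$ on $n$ vertices we form a list $L(J)$ of splits. It contains
the split at each end of $J$. It also contains the split at $X$ for each piece $X$
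such that the maximising vertex $v$ is unique and one of the following holds: $X$ is
central, or $X$ is the piece of an end $Z$ that is incident with the bridge of $Z$.

\begin{lemma}\label{lem:list}
The list $L(J)$ has at most eight members.
\end{lemma}

\begin{proof}
Suppose that $J$ has a central piece $X$. Every side not containing $X$ lies in a
branch at $X$ and so is light. Thus $J$ has no ends. It has no second central piece
either, since a bridge separating two central pieces would have two light sides. So
$|L(J)|\le1$ in this case.

Otherwise $|L(J)|$ is at most twice the number of ends. Two distinct ends $Z,Z'$ are
not nested. If they cover $V(J)$, then the complement of $Z$ is a heavy side
contained in $Z'$, so it equals $Z'$. By~\eqref{eq:sides}, the ends are therefore
pairwise disjoint, and there are at most four of them.
\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ and $F$ be connected graphs with $|F|\le|H|$ and $|H|+|F|=n$. Then $H$ has a
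split $(K,W)$ such that, for every link $W'$ of $W$ and $F$, the split $(K,W')$ of
$J=K\circ W'$ belongs to $L(J)$.
\end{lemma}

\begin{proof}
Suppose first that $H$ has a balanced bridge. Among the sides of balanced bridges
choose $Z$ with the fewest vertices. Any heavy side properly contained in $Z$ would
belong to a balanced bridge, so $Z$ is an end of $H$. Let $(K,W)$ be the split at
$Z$. Attaching $F$ to $W$ changes neither $Z$ nor the sides contained in $Z$, and the
complement of $Z$ stays heavy. So $Z$ is an end of $J$, and $(K,W')$ is the split at
this end.

Now suppose that $H$ has no balanced bridge. Since $|H|\ge n/2$, each bridge of $H$
has exactly one heavy side. Orient each edge of the tree of pieces towards its heavy
side. There is a sink $X$, and $X$ is central in $H$. Let $(K,W)$ be a split of $H$
at $X$, with common vertex $v$.

In $J$, the graph $X$ is still a piece. The part attached at $v$ has grown and the
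parts attached at other vertices of $X$ have not. So $v$ is now the unique maximising
vertex, and $(K,W')$ is the split of $J$ at $X$. Let $Y$ be the branch at $X$ in $J$
that contains $F$. All other branches at $X$ are light. If $Y$ is light too, then $X$
is central in $J$ and we are done.

Suppose then that $Y$ is heavy, and let $Z=J-V(Y)$. The graph $Y-V(F)$ is either
empty or a branch at $X$ in $H$. Hence $|Z|>|H|-n/4\ge n/4$, and the bridge between
$Y$ and $Z$ is balanced. A side properly contained in $Z$ does not contain $X$, since
$X$ is joined to $Y$ by that bridge. Such a side lies in a branch at $X$ other than
$Y$, and is light. Thus $Z$ is an end of $J$, and $X$ is the piece of $Z$ incident
with its bridge. Again $(K,W')\in L(J)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla} assuming Lemma~\ref{lem:rooted}]
For each pair $(H,F)$ with $|F|\le|H|$, fix a split $(K,W)$ of $H$ as in
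Lemma~\ref{lem:split}, and define
\[
g(H,F;J)=\sum_{W':\,K\circ W'\cong J} f(W,F;W').
\]
Properties (i) and (ii) follow from the same properties of $f$.

Fix $J$. In every non-zero term of $\sum_{H,F}g(H,F;J)$, the pair $(K,W')$ is
isomorphic, as a pair of rooted graphs, to a member of $L(J)$. Given that member, the
pair $(W,F)$ determines the term, because $H=K\circ W$. So each member of $L(J)$
accounts for at most $\sum_{W,F}f(W,F;W')\le14$. By Lemma~\ref{lem:list} the total is
at most $8\cdot14=112$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rooted}}\label{sec:lemma}

Let $F$ be a connected graph, and let $\pi$ be an automorphism whose set $\Fix\pi$ of
fixed vertices is non-empty. The \emph{weight} $w(Z)$ of a subgraph $Z$ is the number
of fixed vertices that it contains. Call a bridge \emph{fixed} if both of its
endpoints are fixed. The fixed bridges form a forest on $\Fix\pi$, so there are fewer
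than $|\Fix\pi|$ of them. Contracting all other edges gives a tree with positive
integer vertex weights, and the sides of the fixed bridges correspond to its pendant
subtrees. This weighted tree takes the place of the one in~\cite{amr}.

Our flow will choose its endpoint in $W$ uniformly among the fixed vertices. If it
did the same in $F$, then a graph with a long path of bridges near its root could
receive a harmonic sum. We prevent this by discarding some of the endpoints in $F$.
For $u\in\Fix\pi$ put
\[
\psi(u)=\sum_{e}\frac{1}{w(Z_e(u))},
\]
where $e$ runs over the fixed bridges and $Z_e(u)$ is the side of $e$ containing $u$.
Call $u$ \emph{good} if $\psi(u)\le4$, and let $\Good\pi$ be the set of good
vertices.

\begin{lemma}\label{lem:good}
We have $|\Good\pi|\ge\frac12|\Fix\pi|$.
\end{lemma}

\begin{proof}
In $\sum_{u\in\Fix\pi}\psi(u)$, each side of each fixed bridge contributes exactly
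$1$. The sum is therefore less than $2|\Fix\pi|$, and the lemma follows from Markov's
inequality.
\end{proof}

Now let $W$ be a rooted connected graph. Every $\sigma\in\Aut W$ fixes the root, so
$\Fix\sigma\neq\emptyset$. For $\sigma\in\Aut W$, $\pi\in\Aut F$ and $u\in\Fix\pi$,
set
\[
q(\sigma,\pi,u)=
\begin{cases}
\dfrac{|\Fix\pi|}{|\Good\pi|\,|\Fix\sigma|}&\text{if $u$ is good,}\\[2ex]
0&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:good},
\begin{equation}\label{eq:q}
q(\sigma,\pi,u)\le \frac{2}{|\Fix\sigma|}.
\end{equation}
Writing $W+F+au$ for the link with new edge $au$, we define
\begin{equation}\label{eq:f}
f(W,F;W')=\frac{1}{|\Aut W|\,|\Aut F|}\sum_{\sigma,\pi}\;
\sum_{a\in\Fix\sigma}\;\sum_{u\in\Fix\pi}
q(\sigma,\pi,u)\,\mathbf 1\{W+F+au\cong W'\}.
\end{equation}
Property (i) is clear. For given $\sigma$ and $\pi$, the sum of $q(\sigma,\pi,u)$
over $a$ and $u$ is $|\Fix\pi|$. Hence $\sum_{W'}f(W,F;W')$ is the mean of
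$|\Fix\pi|$ over $\pi\in\Aut F$. By Burnside's lemma this equals $\orb(F)$, which
proves (ii).

For (iii) we rewrite the flow into $W'$ as a sum over pendant subtrees. Let
$\theta\in\Aut W'$, and let $e$ be a fixed bridge of $W'$. Let $W_e$ be the side of
$e$ containing the root, let $F_e$ be the other side, and let $u_e$ be the endpoint
of $e$ in $F_e$. Both sides are preserved by $\theta$, so we may put
\[
q_e(\theta)=q\bigl(\theta|_{W_e},\,\theta|_{F_e},\,u_e\bigr).
\]

\begin{lemma}\label{lem:identity}
For every rooted connected graph $W'$,
\[
\sum_{W,F}f(W,F;W')=\frac1{|\Aut W'|}\sum_{\theta\in\Aut W'}\;
\sum_{e\text{ fixed by }\theta}q_e(\theta).
\]
\end{lemma}

\begin{proof}
Let $N=|W'|$. Consider all triples consisting of a copy of $W'$ on the vertex set
$\{1,\dots,N\}$, an automorphism $\theta$ of this copy, and a fixed bridge $e$. There
are $N!/|\Aut W'|$ copies, so the sum of $q_e(\theta)$ over all triples is $N!$ times
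the right-hand side.

Deleting $e$ gives a bijection from these triples to the tuples
$(W,\sigma,a,F,\pi,u)$ of the following kind. The graphs $W$ (rooted) and $F$ are
connected, their vertex sets partition $\{1,\dots,N\}$, the maps $\sigma$ and $\pi$
are automorphisms fixing $a$ and $u$ respectively, and $W+F+au\cong W'$. Each pair of
types $(W,F)$ with $|W|+|F|=N$ has $N!/(|\Aut W|\,|\Aut F|)$ labelled realisations.
By~\eqref{eq:f}, the same sum is thus $N!$ times the left-hand side.
\end{proof}

To finish, we show that $\sum_e q_e(\theta)\le14$ for every $\theta$. Let
$m=|\Fix\theta|$, and measure weights using $\theta$. By~\eqref{eq:q} we have
$q_e(\theta)\le2/w(W_e)$. There are fewer than $m$ fixed bridges, so those with
$w(W_e)\ge m/2$ contribute at most $4$ in total.

Let $S$ be the set of the remaining fixed bridges with $q_e(\theta)>0$, and suppose
that it is non-empty. For $e\in S$ the side $F_e$ has weight greater than $m/2$ and
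does not contain the root. By~\eqref{eq:sides}, these sides are nested. Choose
$d\in S$ with $F_d$ largest. Then $q_d(\theta)\le2$. Also $q_d(\theta)>0$, so $u_d$
is good for the graph $F_d$ and the automorphism $\theta|_{F_d}$.

Every other $e\in S$ is a fixed bridge of $F_d$. Its side in $F_d$ containing $u_d$
is $F_d-V(F_e)$, which is contained in $W_e$. Therefore, with $\psi$ computed in
$F_d$,
\[
\sum_{e\in S\setminus\{d\}}q_e(\theta)
\le\sum_{e\in S\setminus\{d\}}\frac{2}{w(F_d-V(F_e))}\le2\psi(u_d)\le8.
\]
Altogether $\sum_eq_e(\theta)\le4+2+8=14$, and Lemma~\ref{lem:identity} gives (iii).
This proves Lemma~\ref{lem:rooted}, and with it Claim~\ref{cla} and
Theorem~\ref{thm:pos}.\qed

\section{Proof of Theorem~\ref{thm:neg}}\label{sec:neg}

For a set $\cB$ of connected bridgeless graphs, let $\cA(\cB)$ be the class of graphs
all of whose pieces lie in $\cB$. Adding or deleting a bridge does not change the
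pieces, so $\cA(\cB)$ is bridge-alterable. It is decomposable, and it contains all
forests if $K_1\in\cB$.

We build $\cB$ in stages. At each stage we add so many new pieces on $N$ vertices
that most graphs on $2N$ vertices consist of two of them. The new pieces have few
orbits, so two of them have few links. They also consist of large sets of twins,
which makes it possible to keep the growth rate low. Here vertices are \emph{twins}
if they have the same neighbours.

\begin{lemma}\label{lem:many}
Let $r,s\ge2$ be integers and let $1<\lambda<2^{(r-1)/(2s)}$. For every sufficiently
large prime $p$ there are at least $\lambda^{N}$ non-isomorphic connected bridgeless
graphs on $N=rsp$ vertices, each having at most $r$ orbits and a partition of its
vertices into $N/s$ sets of $s$ twins.
\end{lemma}

\begin{proof}
Let $p>r$ and $V=\{1,\dots,r\}\times\mathbb Z_p$, and let $\sigma$ be the permutation
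$(j,a)\mapsto(j,a+1)$. For each pair $j<j'$ choose a set
$S_{jj'}\subseteq\mathbb Z_p$ containing $0$. Join $(j,a)$ to $(j',a+d)$ for all $a$
and all $d\in S_{jj'}$, and join $(1,a)$ to $(1,a+1)$ for all $a$. This gives a
family of $2^{(p-1)r(r-1)/2}$ connected graphs on $V$. Each has $\sigma$ as an
automorphism, and so has at most $r$ orbits.

Fix $G$ in the family and a Sylow $p$-subgroup $P$ of $\Aut G$. Since $|P|$ divides
$(rp)!$ and $p>r$, we have $|P|\le p^r$. If $G'$ is in the family and isomorphic to
$G$, then by Sylow's theorem there is an isomorphism $\theta\colon G'\to G$ with
$\theta\sigma\theta^{-1}\in P$. The centraliser of $\sigma$ in the symmetric group on
$V$ has order $p^rr!$. So there are at most $p^{2r}r!$ such permutations $\theta$,
and $\theta$ determines $G'$. The family therefore contains at least
$2^{(p-1)r(r-1)/2}/(p^{2r}r!)$ isomorphism types. This exceeds $\lambda^{rsp}$ when
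$p$ is large.

Finally, replace each vertex by $s$ twins and each edge by a complete bipartite
graph. The result is connected and has at most $r$ orbits. It is bridgeless, as every
edge lies on a $4$-cycle. We recover the original graph, up to isomorphism, by
keeping a fraction $1/s$ of each maximal set of twins. So distinct types remain
distinct.
\end{proof}

The \emph{generating function} of a set $\mathcal S$ of unlabelled objects is
$S(x)=\sum_{G\in\mathcal S}x^{|G|}$. If every object has at least one vertex and
$0<x\le\frac12$, then the generating function of the finite multisets of objects
satisfies
\begin{equation}\label{eq:mset}
\prod_{G\in\mathcal S}\bigl(1-x^{|G|}\bigr)^{-1}\le e^{2S(x)}.
\end{equation}

Let $\cB_0=\{K_1\}$ and $N_0=1$. At stage $i\ge1$ we shall choose a set $\cB_i$ of
pieces on $N_i>2N_{i-1}$ vertices. Write $\cA^i=\cA(\cB_0\cup\dots\cup\cB_i)$, and
let $T_i$ be the generating function of the rooted connected graphs in $\cA^i$. Thus
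$T_0$ counts rooted trees and has radius of convergence $1/\alpha<\frac12$. Fix
numbers
\[
1/\alpha>x_0>x_1>x_2>\cdots\qquad\text{with limit } x_\infty>1/(\alpha+\eps),
\]
and put
\[
\Theta=T_0(x_0)+1,\qquad M=e^{2\Theta},\qquad D=e^{2M}.
\]
We shall maintain the inequality
\begin{equation}\label{eq:inv}
T_i(x_i)\le\Theta-2^{-i},
\end{equation}
which holds for $i=0$.

A \emph{decoration} of a vertex is a multiset of rooted connected graphs, to be
attached to that vertex by bridges at their roots. Suppose that these rooted graphs
are drawn from a set whose generating function, at some $x\le\frac12$, is at most
$\Theta$. By~\eqref{eq:mset}, the decorations of one vertex have generating function
at most $M$. Twins can be permuted freely, so to decorate a set of twins it is enough
to give a multiset of non-empty decorations. By~\eqref{eq:mset} again, these
multisets have generating function at most $D$, however large the set of twins is.

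We now carry out stage $i$, assuming~\eqref{eq:inv} for $i-1$. Write $x=x_{i-1}$ and
$y=x_i$. Choose, in this order,
\begin{itemize}
\item $\eta\in(0,2^{-i}]$ with $ye^{2\eta}\le x$, and $\lambda$ with
$1/x<\lambda<1/y$;
\item an integer $s\ge2$ with $D^{1/s}<\min\{\lambda x,\,1/(\lambda y)\}$;
\item an integer $r\ge2$ with $2^{(r-1)/(2s)}>\lambda$.
\end{itemize}
Let $p$ be a large prime, and put $N=N_i=rsp$ and $b=\lceil\lambda^N\rceil$. Let
$\cB_i$ consist of $b$ of the graphs in Lemma~\ref{lem:many}; we call these the
\emph{new} pieces. We have $\lambda yD^{1/s}<1$ and $1<D^{1/s}<\lambda x$. So we may
take $p$ large enough that $N>2N_{i-1}$ and
\begin{align}
bNMD^{N/s}y^N&\le\eta,\label{eq:a}\\
Mx^{-2N}+bMD^{N/s}x^{-N}&\le b^2/2,\label{eq:b}\\
\omega(2N)&\ge2r^2+4.\label{eq:c}
\end{align}

\begin{lemma}\label{lem:inv}
With these choices, \eqref{eq:inv} holds for $i$.
\end{lemma}

\begin{proof}
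Let $R_k$ be the sum of $y^{|G|}$ over the rooted connected graphs $G$ in $\cA^i$
with at most $k$ vertices. Let $U_k$ be the part of this sum in which the root lies
in a new piece. We show by induction that $U_k\le\eta$, starting from $U_0=0$.

Suppose that $U_k\le\eta$, and consider a graph counted by $R_k$ whose root is not in
a new piece. Delete all new pieces. The component containing the root is a rooted
connected graph in $\cA^{i-1}$. The whole graph is obtained from this component by
decorating its vertices with graphs counted by $U_k$. By~\eqref{eq:mset},
\begin{equation}\label{eq:R}
R_k\le T_{i-1}(ye^{2\eta})+\eta\le T_{i-1}(x)+2^{-i}\le\Theta-2^{-i}.
\end{equation}
Next, a graph counted by $U_{k+1}$ is specified by a new piece, a root in that piece,
a decoration of the root, and decorations of the other vertices in each of the $N/s$
sets of twins. All these decorations use graphs counted by $R_k$. Hence
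$U_{k+1}\le bNy^NMD^{N/s}$, which is at most $\eta$ by~\eqref{eq:a}.

Thus~\eqref{eq:R} holds for every $k$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\cA=\cA(\bigcup_i\cB_i)$, which is the union of the increasing classes $\cA^i$.
By~\eqref{eq:inv}, the rooted connected graphs in $\cA$ have generating function at
most $\Theta$ at $x_\infty$. A graph is a multiset of connected graphs,
so~\eqref{eq:mset} gives $|\cA_n|\le Mx_\infty^{-n}$. This is at most
$(\alpha+\eps)^n$ for large $n$.

Now fix $i\ge1$, keep the notation of stage $i$, and let $n=2N$. Pieces from later
stages have more than $n$ vertices. So a graph in $\cA_n$ lies in $\cA^i$, and it has
at most two new pieces.

The graphs with no new piece lie in $\cA^{i-1}$, and there are at most $Mx^{-2N}$ of
them. A graph with exactly one new piece is specified by that piece, the decorations
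of its $N/s$ sets of twins, and the multiset of other components. The decorations and
the other components come from $\cA^{i-1}$ and have $N$ vertices in all. There are
thus at most $bD^{N/s}Mx^{-N}$ such graphs. Put $d=b(b+1)/2$. By~\eqref{eq:b}, at
most $d$ graphs in $\cA_n$ have fewer than two new pieces.

A graph in $\cA_n$ with two new pieces has no other vertices. Exactly $d$ of these
graphs are disconnected, and each of those has a fragment on $N$ vertices. Two new
pieces have at most $r^2$ non-isomorphic links, so at most $r^2d$ of the graphs are
connected. Hence $|\cA_n|\le(r^2+2)d$, and by~\eqref{eq:c},
\[
\E\frag(\bG_n)\ge\frac{Nd}{(r^2+2)d}=\frac{n}{2r^2+4}\ge\frac{n}{\omega(n)}.
\]
This holds for $n=2N_i$ and every $i\ge1$, which completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that Conjectures 3 and 4 of~\cite{mcd20} are false, and that the bound
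they ask for is true for all bridge-addable classes if orbits are counted in place of
vertices. We have not tried to optimise the constant $225$.

Our results do not settle Conjecture 2 of~\cite{mcd20}. That conjecture says that in
a decomposable bridge-addable class, the probability that $\bG_n$ is connected is
asymptotically at least the limiting value for forests, which exceeds $\frac12$
(see~\cite{ps}). In our construction $r$ grows from stage to stage, so the
disconnected graphs that we exhibit form a vanishing proportion of the class. Taking
$r=1$ would give probability close to $\frac12$, since two vertex-transitive graphs
have only one link. But the number of new pieces must outgrow the class built so far,
and we do not know whether there are enough vertex-transitive graphs for this to be
done at every stage.

The class in Theorem~\ref{thm:neg} is closed under deleting bridges, but it is not
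\emph{monotone}, that is, closed under deleting arbitrary edges. Deleting an edge
usually destroys symmetry, and we expect that monotone classes behave as labelled
classes do.

\begin{conj}
There is a constant $\delta>0$ such that, for every monotone bridge-addable class
$\cA$ and every $k$ with $\cA_k\ne\emptyset$, the connected graphs in $\cA_k$ have on
average at least $\delta k$ orbits.
\end{conj}

By Corollary~\ref{cor}, this would give both of McDiarmid's fragment conjectures for
monotone classes, with a bound independent of the class and of $n$.

\begin{thebibliography}{99}

\bibitem{amr}
L.~Addario-Berry, C.~McDiarmid and B.~Reed,
Connectivity for bridge-addable monotone graph classes,
\emph{Combin. Probab. Comput.} 21 (2012), 803--815; arXiv:1110.0009.

\bibitem{bbg}
P.~Balister, B.~Bollob\'as and S.~Gerke,
Connectivity of addable graph classes,
\emph{J. Combin. Theory Ser. B} 98 (2008), 577--584.

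\bibitem{bfkv}
M.~Bodirsky, \'E.~Fusy, M.~Kang and S.~Vigerske,
Boltzmann samplers, P\'olya theory, and cycle pointing,
\emph{SIAM J. Comput.} 40 (2011), 721--769.

\bibitem{cp}
G.~Chapuy and G.~Perarnau,
Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh
conjecture,
\emph{J. Combin. Theory Ser. B} 136 (2019), 44--71.

\bibitem{dw}
J.~D.~Dixon and H.~S.~Wilf,
The random selection of unlabeled graphs,
\emph{J. Algorithms} 4 (1983), 205--213.

\bibitem{kp}
M.~Kang and K.~Panagiotou,
On the connectivity of random graphs from addable classes,
\emph{J. Combin. Theory Ser. B} 103 (2013), 306--312.

\bibitem{mcd12}
C.~McDiarmid,
Connectivity for random graphs from a weighted bridge-addable class,
\emph{Electron. J. Combin.} 19(4) (2012), P53.

\bibitem{mcd20}
C.~McDiarmid,
Connectivity for an unlabelled bridge-addable graph class,
arXiv:2001.05256 (2020).

\bibitem{msw05}
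C.~McDiarmid, A.~Steger and D.~J.~A.~Welsh,
Random planar graphs,
\emph{J. Combin. Theory Ser. B} 93 (2005), 187--205.

\bibitem{msw06}
C.~McDiarmid, A.~Steger and D.~J.~A.~Welsh,
Random graphs from planar and other addable classes,
in \emph{Topics in Discrete Mathematics}, Springer, 2006, 231--246.

\bibitem{otter}
R.~Otter,
The number of trees,
\emph{Ann. of Math.} 49 (1948), 583--599.

\bibitem{ps}
E.~M.~Palmer and A.~J.~Schwenk,
On the number of trees in a random forest,
\emph{J. Combin. Theory Ser. B} 27 (1979), 109--121.

\end{thebibliography}

\end{document}
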